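# Unbroken supersymmetry and confinement without charge in the Aharonov-Casher effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which linear electrostatic fields in three dimensions leave unbroken the supersymmetry of a neutral spin 1/2 particle with a magnetic moment. No minimum charge is needed: every nondegenerate quadrupole field in vacuum has infinitely many normalizable ground states, and we construct all of them. We then prove that such a field confines the particle at every energy and for every polarization. The spectrum is pure point and dense, and the mean square radius of a wave packet stays bounded for all time. With finite electrodes we obtain states whose lifetime is exponentially large in the voltage.

PACS number(s): 03.65.Ge, 03.65.Pm, 11.30.Pb.

---

A neutral particle with a magnetic moment acquires a phase when it circles a line of charge. This effect was predicted by Aharonov and Casher (AC) [1] and has been observed with neutrons [2]. For planar motion and fixed polarization it is equivalent to the Aharonov-Bohm effect [3]. The same coupling can also bind. Bruce, Roa, Saavedra and Klimov [4] wrote the problem in supersymmetric form. They showed that a uniformly charged cylinder has a ground state, normalizable in the transverse plane, once its charge per unit length exceeds a critical value. The planar zero-mode theorem [5] extends this to other cross sections, and shows that only the total charge matters.

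The slab and the sphere were treated next, with the conclusion that the charge must be both large and widely spread [6]. Lin [7] obtained states normalizable in all three dimensions for central fields of infinite total charge. These include the Dirac oscillator [8], whose levels have also been read as three-dimensional Landau levels [9]. Planar Landau levels arise in a uniformly charged medium [10], and further separable fields are solved in [11]. On the mathematical side, Ren and Zhang [12] have proved estimates for the Dirac operator with several semidefinite quadratic weights, which again describe a nonzero charge density. In all these examples the particle moves through the charge that produces the field.

In this paper we show that in three dimensions the charge can be dispensed with. We obtain a necessary and sufficient condition for unbroken supersymmetry in an arbitrary linear field, with no assumption of symmetry or polarization [statement (A) below]. We then prove that a vacuum quadrupole binds *every* state [statement (B)]. Finally we treat electrodes of finite size [statement (C)]. We know of no earlier example of three-dimensional AC confinement in a source-free field.

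Let $\eta$ be the magnetic moment, and use units with $\hbar=c=1$ and $\nabla\cdot\mathbf E=\rho$. We write $\eta\mathbf E=\nabla W$. In principal axes the general linear field has

$$
W=\tfrac12\sum_{j=1}^3a_jx_j^2+\mathbf g\cdot\mathbf r,\qquad a_1\ge a_2\ge a_3,\qquad \eta\rho=a_1+a_2+a_3 . \tag{1}
$$

We choose the origin so that $g_j=0$ whenever $a_j\neq0$. The interior of the cylinder of [4] has $a_1=a_2>0=a_3$, and the Dirac oscillator has $a_1=a_2=a_3$. By a *nondegenerate vacuum quadrupole* we mean a field with $\rho=0$ and $a_1a_2a_3\ne0$.

For a particle of mass $M>0$ the Dirac-Pauli Hamiltonian acts on $\Psi=(\phi,\chi)\in L^2(\mathbb R^3,\mathbb C^4)$ as [4,7]

$$
H=\begin{pmatrix}M&D^\dagger\\ D&-M\end{pmatrix},\qquad
D=\boldsymbol\sigma\cdot(\mathbf p-i\nabla W)=e^{-W}\,\boldsymbol\sigma\cdot\mathbf p\;e^{W}, \tag{2}
$$

where all three Pauli matrices are kept. For any locally bounded field, $H$ is self-adjoint on $\{\Psi\in L^2:H\Psi\in L^2\}$, and $C_0^\infty$ is a core. Indeed, such a $\Psi$ has locally square-integrable derivatives by ellipticity, and the commutator of $H$ with a smooth cutoff of radius $R$ is $O(1/R)$.

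With the supercharge $Q=\tau^-\otimes D/\sqrt{2M}$ of [4], where the Pauli matrices $\tau$ act on the pair $(\phi,\chi)$, we have

$$
H_{SS}=\{Q,Q^\dagger\}=\frac{H^2-M^2}{2M}=\frac1{2M}\begin{pmatrix}D^\dagger D&0\\0&DD^\dagger\end{pmatrix}\ge0 . \tag{3}
$$

Supersymmetry is unbroken when $D\phi=0$ or $D^\dagger\chi=0$ has a nonzero normalizable solution. Such solutions have energy $+M$ and $-M$ respectively. Reversing the field exchanges the two cases, since $H[-W]=-\tau_2H[W]\tau_2$.

By (2), the ground states of energy $+M$ are $\phi=e^{-W}u$, with $u$ in the space

$$
\mathcal Z[W]=\{u:\ \boldsymbol\sigma\cdot\nabla u=0\ \text{on }\mathbb R^3,\quad e^{-W}u\in L^2\}.
$$

This factorization is the one used in the plane in [5]. The equation for $u$ does not contain the field, so

$$
W'\le W+\text{const}\quad\Longrightarrow\quad\mathcal Z[W']\subset\mathcal Z[W]. \tag{4}
$$

When no $a_j$ vanishes we introduce the oscillator operators $c_j=(\partial_j+|a_j|x_j)/\sqrt{2|a_j|}$ and $N_j=c_j^\dagger c_j$. Then

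$$
D=\sum_j\sigma_j\zeta_j,\qquad
\zeta_j=p_j-ia_jx_j=\begin{cases}-i\sqrt{2a_j}\;c_j,&a_j>0,\\[2pt] \ \ i\sqrt{2|a_j|}\;c_j^\dagger,&a_j<0.\end{cases} \tag{5}
$$

Finite sums of Hermite functions are dense in Schwartz space, so they form a core for $H$. For the same reason, the equation $D\phi=0$ may be solved coefficient by coefficient in the Hermite basis.

We begin with the saddles for which

$$
a\equiv a_1>0>a_2\ge a_3\equiv-b,\qquad a>b . \tag{6}
$$

Up to the sign of the field, every nondegenerate vacuum quadrupole is of this type, because then $a=|a_2|+|a_3|$. From (5),

$$
D=-i\sqrt{2a}\,\sigma_1(c_1-T),\qquad
T=\frac{\sigma_1}{\sqrt a}\sum_{j=2,3}\sqrt{|a_j|}\,\sigma_jc_j^\dagger,\qquad
T^2=-\frac1a\sum_{j=2,3}|a_j|\,c_j^{\dagger2}.
$$

Expand $\phi=\sum_n|n\rangle\otimes\phi_n$ in eigenstates of $N_1$. The equation $D\phi=0$ becomes $\sqrt{n+1}\,\phi_{n+1}=T\phi_n$, and its general solution is

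$$
\phi=\sum_{n\ge0}|n\rangle\otimes\frac{T^n\phi_0}{\sqrt{n!}} . \tag{7}
$$

To test normalizability, let $\psi$ and $\xi$ contain $m$ and $m+2$ quanta, respectively, in the modes 2 and 3 together. The Cauchy-Schwarz inequality gives

$$
|\langle\xi,T^2\psi\rangle|\le\frac ba\sum_{j=2,3}\|c_j\xi\|\,\|c_j^\dagger\psi\|\le\frac ba\,(m+2)\,\|\xi\|\,\|\psi\| .
$$

If $\phi_0$ contains $\nu$ quanta, then $\phi_n$ contains $n+\nu$. Therefore

$$
\|\phi_{n+2}\|\le\frac ba\,\frac{n+\nu+2}{\sqrt{(n+1)(n+2)}}\,\|\phi_n\| . \tag{8}
$$

Since $b<a$, the series (7) converges. For each $\nu=0,1,2,\dots$ there are thus exactly $2(\nu+1)$ independent ground states with $N_2+N_3-N_1=\nu$. Any normalizable solution splits orthogonally according to $\nu$, so these states span the kernel of $D$.

Now take any field (1) with $a_1+a_3>0$. Choose $a',b'$ with $\max(0,-a_3)<b'<a'<a_1$, and set

$$
W'=\tfrac12\left(a'x_1^2-b'x_2^2-b'x_3^2\right). \tag{9}
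$$

This is of type (6), and the quadratic part of $W-W'$ is positive definite. By (4), $\mathcal Z[W]$ has infinite dimension. The conclusion survives the addition to $W$ of any term that is $o(r^2)$ at infinity and has a locally bounded gradient.

One family on the boundary $a_1+a_3=0$ also has ground states, namely $a_1=a_2=-a_3>0$. Put $c_\pm=(c_1\pm ic_2)/\sqrt2$. We use the Bargmann representation [13], in which $c^\dagger=w$, $c=\partial/\partial w$ and $\|w^n\|^2=n!$ for each mode. Then

$$
D=-i\sqrt{2a_1}\begin{pmatrix}-w_3&\sqrt2\,\partial_{w_-}\\ \sqrt2\,\partial_{w_+}&w_3\end{pmatrix}.
$$

Direct substitution shows that $D$ annihilates

$$
\phi^{(\ell)}=\sum_{k\ge0}\frac{(-w_+w_-w_3^2/2)^k\,w_-^\ell}{k!\,(k+\ell)!}
\begin{pmatrix}1\\[3pt] \dfrac{w_-w_3}{\sqrt2\,(k+\ell+1)}\end{pmatrix}. \tag{10}
$$

The terms are orthogonal, and the $k$th has squared norm at most $2(2k)!/[4^kk!(k+\ell)!]=O(k^{-\ell-1/2})$. Hence $\ell=1,2,\dots$ gives infinitely many independent ground states.

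We claim that $\mathcal Z[W]=\{0\}$ in all other cases with $a_1+a_3\le0$. If $a_3=0$, the field is uniform. The Fourier symbol $\boldsymbol\sigma\cdot(\mathbf k-i\mathbf g)$ is then invertible almost everywhere, and the claim follows.

Otherwise we rescale lengths so that $a_3=-1$, which leaves $a_1\le1$ and $a_2<1$. Choose $\gamma$ with $\max(0,a_2)<\gamma<1$. By (4) it suffices to prove the claim for $W=\frac12(x_1^2+\gamma x_2^2-x_3^2)$. For this field

$$
D^2=-2(\Lambda+w_3^2),\qquad \Lambda=\partial_{w_1}^2+\gamma\,\partial_{w_2}^2 .
$$

Suppose that a ground state has a nonzero spin component $F=\sum_nF_n(w_1,w_2)\,w_3^n$. With $F_{-1}=F_{-2}=0$ we have

$$
\Lambda F_n=-F_{n-2},\qquad \|F\|^2=\sum_nn!\,\|F_n\|^2<\infty . \tag{11}
$$

Let $F_n$ be the first nonzero coefficient, so that $\Lambda F_n=0$. The lowest power of $w_1$ in $F_n$ must then be 0 or 1. Hence $\langle Y,F_n\rangle\ne0$ for some monomial $Y=w_1^mw_2^j$ with $m\le1$. Applying (11) $k$ times gives

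$$
|\langle Y,F_n\rangle|=|\langle\Lambda^{\dagger k}Y,F_{n+2k}\rangle|\le\|(w_1^2+\gamma w_2^2)^kY\|\;\|F_{n+2k}\| .
$$

Since $\binom ki^2\le\binom{2k}{2i}$,

$$
\|(w_1^2+\gamma w_2^2)^kY\|^2=\sum_{i=0}^k\binom ki^2\gamma^{2i}(2k-2i+m)!\,(2i+j)!
\le(2k+1)!\sum_{i=0}^\infty\gamma^{2i}\frac{(2i+j)!}{(2i)!}.
$$

The last sum is finite and independent of $k$. It follows that $(n+2k)!\,\|F_{n+2k}\|^2\ge C/(2k+1)$ with $C>0$. This contradicts (11) and proves the claim. Applying the same results to $-W$, we obtain the full classification.

**(A)** *In the field (1), ground states of energy $+M$ exist if and only if*

$$
a_1+a_3>0\qquad\text{or}\qquad a_1=a_2=-a_3>0 . \tag{12}
$$

*Ground states of energy $-M$ exist if and only if $a_1+a_3<0$ or $a_1=-a_2=-a_3>0$. In either case the degeneracy is infinite. Supersymmetry is therefore broken exactly when the field is uniform or $a_1=-a_3>|a_2|$.*

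The criterion involves $a_1+a_3$ and not the charge density. For example, the fields $(a,-b,-b)$ with $a>b>0$ all bind at energy $+M$, although $\eta\rho=a-2b$ takes both signs. In vacuum $a_1+a_3=-a_2$, so supersymmetry is unbroken precisely when the quadrupole is nondegenerate.

The potential of the cylinder of [4] grows only logarithmically. By the remark after (9), superposing an arbitrarily weak nondegenerate vacuum quadrupole on it removes the critical charge. It also yields infinitely many ground states that are normalizable in three dimensions.

We turn to the full eigenvalue problem for the fields (6). Define

$$
N=N_1+N_2+N_3,\qquad K=N_2+N_3-N_1+\tfrac12\tau_3 . \tag{13}
$$

By (5), $D$ raises $N_2+N_3-N_1$ by one unit. Hence $[H,K]=0$ on finite Hermite sums. These form a core, so every eigenspace of $K$ reduces $H$. The operator $K$ is an indefinite counterpart of the conserved excitation number of the Dirac oscillator [14].

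Neither $K$ nor $H$ alone bounds the motion. The eigenspaces of $K$ have infinite dimension, and so does the kernel of $D$. We shall show that the two together do bound it.

Put $h_j=p_j^2+a_j^2x_j^2=|a_j|(2N_j+1)$ and $X_{ij}=\sigma_i\sigma_j(\zeta_i^\dagger\zeta_j-\zeta_j^\dagger\zeta_i)$. For $\mathbf t\in\mathbb R^3$ and $\tau=\pm1$ let

$$
P_\tau(\mathbf t)=\sum_jt_j^2(h_j-\tau a_j)+\tau\sum_{i<j}t_it_jX_{ij}.
$$

With $D_{\mathbf t}=\sum_jt_j\sigma_j\zeta_j$ we have $P_+(\mathbf t)=D_{\mathbf t}^\dagger D_{\mathbf t}$ and $P_-(\mathbf t)=D_{\mathbf t}D_{\mathbf t}^\dagger$, so both are nonnegative. In the block $\tau_3=\tau$, the operator $H^2-M^2$ equals $P_\tau(1,1,1)$.

Fix $s$ with $1<s<a/b$, and let $\mathbf t_\pm=(\pm s^{-1/2},s^{1/2},s^{1/2})$. Comparing the coefficients of $h_j$, $a_j$ and $X_{ij}$ gives the identity

$$
P_\tau(1,1,1)=\frac{s+1}{2s}P_\tau(\mathbf t_+)+\frac{s-1}{2s}P_{-\tau}(\mathbf t_-)
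+(s-1)\left[\frac{h_1}s-h_2-h_3-\tau a\,\frac{s+1}{s^2}\right]. \tag{14}
$$

Write $\alpha=a/s$, so that $b<\alpha<a$. Since $h_2+h_3\le2b(N_2+N_3+1)$, the bracket is at least

$$
(\alpha-b)N-(\alpha+b)K+\alpha-2b-\tau\left(\frac{\alpha-b}2+\frac\alpha s\right).
$$

The constant here is at least $-b-\alpha/s>-2a$. Dropping the two nonnegative terms in (14), we find

$$
(\alpha-b)\,N\ \le\ \frac{H^2-M^2}{s-1}+(\alpha+b)\,K+2a . \tag{15}
$$

For the axially symmetric vacuum quadrupole, $a=2b$, the choice $s=3/2$ gives $N\le6(H^2-M^2)/b+7K+12$.

So far (15) is an inequality between expectation values in finite Hermite sums. A vector in the domain of $H$ with a definite value of $K$ is a graph-norm limit of such sums with the same $K$. By Fatou's lemma, (15) holds for it too. Summing over the eigenspaces of $K$ extends (15) to every $\Psi$ in the domain of $H$ with $\langle|K|\rangle<\infty$. Three consequences follow.

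First, within an eigenspace of $K$, a bound on $\|H\Psi\|+\|\Psi\|$ implies a bound on $\langle N\rangle$. Since $N$ has compact resolvent, so does the restriction of $H$ to that eigenspace. Thus $H$ and $K$ have a complete orthonormal set of joint eigenfunctions.

Second, the right side of (15) is conserved in time. It is also bounded above by a multiple of $N+1$, by (3), (5) and (13). The form $N+1$ is bounded above and below by positive multiples of $\mathbf p^2+a^2r^2$. Hence, whenever the initial expectation value is finite,

$$
\sup_{t\in\mathbb R}\,\langle\mathbf p^2+a^2r^2\rangle_t\ \le\ C\,\langle\mathbf p^2+a^2r^2\rangle_0 . \tag{16}
$$

Here $C$ depends only on $a_2/a$ and $a_3/a$. The same proof applies to the evolution generated by $H_{SS}$, whose upper block is the nonrelativistic Hamiltonian.

Third, the joint eigenfunctions have Gaussian tails. We use a weight argument of Agmon type [15] in the variable $N$. Let $\Psi$ be a normalized joint eigenfunction of energy $\mathcal E$, and put $G=\exp[\epsilon\min(N,L)]$ with $0<\epsilon\le1$. Each $\zeta_j$ shifts $N$ by one unit, so

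$$
\|(H-\mathcal E)G\Psi\|=\|[H,G]\Psi\|\le C_1\epsilon\,\|(N+1)^{1/2}G\Psi\| ,
$$

with $C_1$ depending only on the field. Apply (15) to $G\Psi$. For small $\epsilon$ the commutator term can be absorbed on the left, which leaves $\|N^{1/2}G\Psi\|^2\le C_2\|G\Psi\|^2$ with $C_2$ independent of $L$.

At least half of $\|G\Psi\|^2$ then comes from $N\le2C_2$, so $\|G\Psi\|^2\le2e^{4\epsilon C_2}$. Letting $L\to\infty$ shows that $e^{\epsilon N}\Psi\in L^2$. The Cauchy-Schwarz inequality and Mehler's formula for the kernel of $e^{-2\epsilon N}$ now give

$$
|\Psi(\mathbf r)|^2\le C_\Psi\exp\Big(-\tanh\epsilon\,\sum_j|a_j|x_j^2\Big). \tag{17}
$$

It remains to locate the spectrum in vacuum. Let $A$ be the Hessian of $W$, which is traceless and invertible. Given $B\in(0,b]$, rotate the axes so that $A_{33}=-B$. In the new axes put $\boldsymbol\zeta=\mathbf p-iA\mathbf r$ and $\zeta_\pm=\zeta_1\pm i\zeta_2$. Then

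$$
[\zeta_+,\zeta_+^\dagger]=2(A_{11}+A_{22})=2B .
$$

There is a complex quadratic polynomial $S$ in $z=x_1+ix_2$ and $x_3$ such that $W-\mathrm{Re}\,S=B|z|^2/4+ax_3^2$. The Gaussian $e^{S-W}$ is annihilated by $\zeta_+$. The normalized Schwartz functions $f_n\propto\zeta_+^{\dagger n}e^{S-W}$ therefore satisfy, for $n\ge1$,

$$
\zeta_+f_n=\omega f_{n-1},\qquad \zeta_+^\dagger f_{n-1}=\omega f_n,\qquad \omega=\sqrt{2nB}.
$$

Because $A$ is invertible, a unitary translation in position and momentum can add any complex vector to $\boldsymbol\zeta$. Adding $(R/2)(1,i,0)$ turns $D$ into the operator $D_R$ below, which we test on two trial spinors:

$$
D_R=\begin{pmatrix}\zeta_3&\zeta_-+R\\ \zeta_+&-\zeta_3\end{pmatrix},\qquad
\phi=\begin{pmatrix}f_n\\-\zeta_3f_n/R\end{pmatrix},\qquad
\chi=\begin{pmatrix}\zeta_3^\dagger f_{n-1}/R\\ f_{n-1}\end{pmatrix}. \tag{18}
$$

In norm, $D_R\phi=\omega\chi+O(1/R)$ and $D_R^\dagger\chi=\omega\phi+O(1/R)$. Letting $R\to\infty$ shows that $\pm\sqrt{M^2+2nB}$ lie in the spectrum of $H$. The numbers $2nB$ take all positive values, while (3) excludes the interval $(-M,M)$. We have proved the following.

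**(B)** *Let $W$ or $-W$ be of type (6), as is the case for every nondegenerate vacuum quadrupole. Then $H$ has a complete orthonormal set of eigenfunctions with Gaussian decay. Every state with finite second moments of position and momentum obeys (16). In vacuum the eigenvalues are dense in $(-\infty,-M]\cup[M,\infty)$.*

In vacuum the spectrum is thus the same set as for a free particle, yet there are no scattering states. Dense point spectrum assembled from discrete sectors was found by Miller and Simon [16] for planar magnetic fields. There the sectors are labelled by angular momentum, whereas $K$ requires no rotational symmetry.

Finally we consider electrodes of finite size, for which $W$ is bounded. An element of $\mathcal Z[\pm W]$ is then harmonic and square integrable, so it vanishes. Exact ground states are therefore absent, as was found for the sphere in [6]. Approximate ones persist.

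Suppose that the field is locally bounded and that $W$ is $C^2$ near the origin, with $W(0)=0$ and $\nabla W(0)=0$. Suppose also that its Hessian there satisfies $a_1+a_3>0$. With $W'$ from (9), there are $\delta,r_1>0$ such that $W-W'\ge\delta r^2$ for $r\le2r_1$.

Let $\theta$ be a smooth cutoff, equal to 1 for $r\le r_1$ and to 0 for $r\ge2r_1$. Multiply the field by $\lambda\ge1$, and for any nonzero $u\in\mathcal Z[W']$ set

$$
\phi_\lambda(\mathbf r)=\lambda^{3/4}\,\theta(\mathbf r)\,e^{-\lambda W(\mathbf r)}\,u(\sqrt\lambda\,\mathbf r).
$$

By (2), only the derivative of $\theta$ contributes to $D\phi_\lambda$. Since $\lambda W'(\mathbf r)=W'(\sqrt\lambda\,\mathbf r)$,

$$
\|D\phi_\lambda\|\le\|\nabla\theta\|_\infty\;e^{-\lambda\delta r_1^2}\;\|e^{-W'}u\| .
$$

Moreover $W\le C_3r^2$ for $r\le r_1$, so $\|\phi_\lambda\|^2\ge\int_{r\le r_1}e^{-2C_3r^2}|u|^2\,d^3r$. This bound is independent of $\lambda$, and it is positive because $u$ is real analytic. As $(H-M)(\phi_\lambda,0)=(0,D\phi_\lambda)$, the normalized state $\Psi_\lambda\propto(\phi_\lambda,0)$ satisfies

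$$
\|e^{-itH}\Psi_\lambda-e^{-itM}\Psi_\lambda\|\le C\,|t|\,e^{-\lambda\delta r_1^2}. \tag{19}
$$

The constant can be chosen uniformly for $u$ in any finite-dimensional subspace of $\mathcal Z[W']$. This gives our last statement.

**(C)** *At any nondegenerate zero of an electrostatic field in vacuum, and for one of the two polarities, any prescribed number of independent states of energy close to $M$ remain localized for a time exponentially large in the field strength.*

An example is the midpoint between two small spheres, each of charge $q$, placed at $x_1=\pm d$. The quadratic part of $W$ there is $-\eta q\,(2x_1^2-x_2^2-x_3^2)/4\pi d^3$. The trap therefore works for $\eta q<0$, the sign opposite to the one that binds at energy $+M$ in the cylinder.

Two conclusions emerge. The first is that the critical charge of [4] has no general analogue in three dimensions. For linear fields it is replaced by the exact condition (12), which can hold when $\rho=0$. The second is that the binding extends beyond the ground state: a static, source-free quadrupole confines all states. This is consistent with Earnshaw's theorem, because the AC coupling depends on momentum and spin, and the stability comes from the conserved quantity $K$.

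These results concern the Dirac-Pauli equation, which, as in [4], leaves out gravity and the intrinsic polarizability of the particle. The absence of any threshold refers to the ideal infinite field. A finite trap needs $W$ to vary by more than unity across it, and for the neutron one unit corresponds to $\hbar c^2/|\mu_n|\approx10^9$ V. Within the model, however, a neutron can be trapped electrostatically without passing through charged matter.
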